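\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Fmin}{F_{\mathrm{min}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{A short proof of the one-particle quantum energy inequality\\ in integrable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bostelmann and Cadamuro that the time-averaged energy density of a scalar integrable model is bounded below in one-particle states, provided that its form factor obeys a growth bound. The proof uses an explicit kernel of positive type, one first-order estimate, and Schur's test. It yields an explicit constant and also covers the critical growth rate, which the original theorem excludes. As a by-product, we show that the inequality holds in the borderline case left open for the free and sinh-Gordon models.
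\end{abstract}

\section{Introduction}\label{sec:intro}

In quantum field theory, positivity of the Hamiltonian does not pass to the energy density \cite{EGJ65}. What often survives is a quantum energy inequality (QEI): the time average $T^{00}(g^2)=\int dt\, g(t)^2\,T^{00}(t,0)$, with $g$ a real test function, satisfies
\begin{equation}\label{eq:qei0}
 \langle\varphi,T^{00}(g^2)\varphi\rangle\geq-c_g\|\varphi\|^2
\end{equation}
with a constant that is the same for all states $\varphi$. Such bounds are well understood for linear fields and for two-dimensional conformal fields; a survey is \cite{Few12}.

For massive fields with self-interaction, much of the evidence comes from integrable models in 1+1 dimensions. After a QEI had been found in the Ising model \cite{BCF13}, Bostelmann and Cadamuro \cite{BC16} treated general models of one scalar particle without bound states. Their main theorem gives \eqref{eq:qei0} for one-particle states whenever the form factor $F_P$ of the energy density is asymptotically bounded by $c\cosh\theta$, near the real axis, with $c<\frac12$. They also showed that growth at a rate $c>\frac12$ rules out a QEI. The result was extended to several particle species and to bound states in \cite{BCM24}, and two-particle states were studied numerically in \cite{Man24}.

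The proof in \cite[Sec.~5]{BC16} compares the energy density with a positive quadratic form. To build this form, the integral kernel is written as a $2\times2$ matrix and diagonalized, and square roots of the eigenvalues are taken. The difference is then bounded in Hilbert--Schmidt norm. This takes a Taylor expansion to second order, bounds on the second derivatives of the square roots (which is where $c<\frac12$ is needed), and separate arguments in three regions of integration.

Here we give a simpler proof. From \cite{BC16} we keep the plan of comparing with a positive form that matches the kernel at equal energies, and the use of Cauchy's estimate. We make two changes. First, we bound the difference by Schur's test \cite{Sch11}, for which a Lipschitz estimate is enough. Second, since the comparison kernel then need not be smooth, we can take it from the function $1-|a-b|$ on $[-1,1]^2$. That this function is of positive type is a classical fact in the theory of distance kernels (cf.~\cite{Sch38}) and takes one line to check. As a result, the diagonalization, the square roots and the second derivatives all disappear, and one pointwise bound covers the whole plane. The improvement resembles the passage from the ordinary to the sharp G\aa rding inequality, whose link with quantum inequalities is discussed in \cite{EFV05}, but we use no result of that theory.

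We fix the setting in Sec.~\ref{sec:edensity}. The theorem and its complete proof are in Sec.~\ref{sec:qei}. Sec.~\ref{sec:borderline} is a supplement, not needed for that proof: it shows that the growth condition we actually use is also necessary, and it settles the case left open in \cite[Sec.~6]{BC16}. Sec.~\ref{sec:conclusions} contains some closing remarks.

\section{Energy density at one-particle level}\label{sec:edensity}

We work in the setting of \cite[Secs.~2 and 3]{BC16}. A particle of mass $\mu>0$ is described by a wave function $\varphi\in L^2(\R,d\theta)$ of the rapidity, which we take from the space $\Dc(\R)$ of smooth functions with compact support. We write $E_\theta:=\cosh\theta$ for the energy in units of $\mu$. For a real Schwartz function $f$ with Fourier transform $\tilde f(p)=\int dt\,f(t)e^{itp}$, the averaged energy density is the quadratic form $\langle\varphi,T^{00}(f)\varphi\rangle=\frac{\mu^2}{2\pi}X_\varphi$, where
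\begin{equation}\label{eq:X}
 X_\varphi:=\int d\theta\,d\eta\;\overline{\varphi(\theta)}\varphi(\eta)\,
 \cosh^2\frac{\theta+\eta}{2}\,F_P(\theta-\eta)\,\tilde f(\mu E_\theta-\mu E_\eta).
\end{equation}
The model enters through
\begin{equation}
 F_P(\zeta)=P(\cosh\zeta)\,\Fmin(\zeta+i\pi),
\end{equation}
with $\Fmin$ the minimal solution belonging to the scattering function, and $P$ a real polynomial with $P(1)=1$.

All we need to know about $F_P$ is that it is \emph{analytic for $|\im\zeta|<\pi$, even, real on $\R$, and normalized by $F_P(0)=1$}. Analyticity, evenness and normalization are part of the definition of $\Fmin$. Given evenness, reality says that $T^{00}$ is hermitian.

\section{Quantum energy inequalities}\label{sec:qei}

This section is devoted to the following result. For $c<\frac12$ and $f=g^2$, with $g$ a real Schwartz function, it is \cite[Thm.~5.1]{BC16}.

\begin{theorem}\label{thm:qei}
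Let $\theta_0\geq0$, $\lambda_0>0$ and $0<c\leq\frac12$, and assume that
\begin{equation}\label{eq:hyp}
 |F_P(\zeta)|\leq c\cosh\re\zeta\qquad\text{for }\ |\re\zeta|\geq\theta_0,\ \ |\im\zeta|<\lambda_0 .
\end{equation}
Then for every nonnegative $f\in\Sc(\R)$ there is a constant $c_f>0$ such that
\begin{equation}\label{eq:qei}
 \langle\varphi,T^{00}(f)\varphi\rangle\geq-c_f\|\varphi\|^2\qquad\text{for all }\varphi\in\Dc(\R).
\end{equation}
\end{theorem}

We first describe the construction. Set $G(\zeta):=F_P(\zeta)/\cosh^2\frac\zeta2$; this function is even, real on $\R$, and $G(0)=1$. Since $E_\theta+E_\eta=2\cosh\frac{\theta+\eta}2\cosh\frac{\theta-\eta}2$, we have
\begin{equation}\label{eq:factor}
 \cosh^2\frac{\theta+\eta}{2}\,F_P(\theta-\eta)
 =\Big(E_\theta E_\eta+\tfrac14(E_\theta-E_\eta)^2\Big)\,G(\theta-\eta).
\end{equation}
The decay of $\tilde f$ concentrates the integral \eqref{eq:X} near the lines $\eta=\theta$ and $\eta=-\theta$, on which $G(\theta-\eta)$ equals $1$ and $G(2\theta)$, respectively. We therefore want a kernel of positive type that takes these two values whenever $|G(2\theta)|\leq1$. For $x\geq0$, let $v(x)$ be the point of $[0,1]$ nearest to $\frac12(1-G(2x))$, and put
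\begin{equation}\label{eq:Gamma}
 u(\theta):=\sgn(\theta)\,v(|\theta|),\qquad \Gamma(\theta,\eta):=1-|u(\theta)-u(\eta)|.
\end{equation}
Our comparison form is
\begin{equation}\label{eq:Y}
 Y_\varphi:=\int d\theta\,d\eta\;\overline{\varphi(\theta)}\varphi(\eta)\,E_\theta E_\eta\,\Gamma(\theta,\eta)\,\tilde f(\mu E_\theta-\mu E_\eta).
\end{equation}
By \eqref{eq:factor}, the difference $X_\varphi-Y_\varphi$ has the integral kernel
\begin{equation}\label{eq:R}
 R(\theta,\eta):=\Big[E_\theta E_\eta\big(G(\theta-\eta)-\Gamma(\theta,\eta)\big)+\tfrac14(E_\theta-E_\eta)^2\,G(\theta-\eta)\Big]\,\tilde f(\mu E_\theta-\mu E_\eta).
\end{equation}
Under the assumptions of the theorem, we now check that $Y_\varphi$ is nonnegative and that $R$ defines a bounded operator.

\begin{lemma}\label{lem:pos}
$Y_\varphi\geq0$ for all $\varphi\in\Dc(\R)$.
\end{lemma}

\begin{proof}
For $a,b\in[-1,1]$ we have $1-|a-b|=\frac12\int_{-1}^1 ds\,\sgn(a-s)\sgn(b-s)$, because the integrand is $-1$ between $a$ and $b$ and $+1$ outside. Inserting this and the definition of $\tilde f$ into \eqref{eq:Y} gives
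\[
 Y_\varphi=\frac12\int dt\,f(t)\int_{-1}^1ds\;
 \Big|\int d\eta\;\varphi(\eta)\,E_\eta\,\sgn\big(u(\eta)-s\big)\,e^{-it\mu E_\eta}\Big|^2\geq0.\qedhere
\]
\end{proof}

The growth bound \eqref{eq:hyp} is used only in the next lemma.

\begin{lemma}\label{lem:G}
There is $C>0$ such that for all $x\in\R$,
\begin{equation}\label{eq:G}
 |G(x)|\leq C,\qquad |G'(x)|\leq C,\qquad |G(2x)|\leq1+\frac{C}{\cosh x}.
\end{equation}
\end{lemma}

\begin{proof}
On the strip $|\im\zeta|<\min(\lambda_0,\frac\pi2)$ we have
$|\cosh\frac\zeta2|^2=\frac12(\cosh\re\zeta+\cos\im\zeta)\geq\frac12\cosh\re\zeta$.
Hence $|G(\zeta)|\leq2c\leq1$ there if $|\re\zeta|\geq\theta_0$. By continuity, $G$ is bounded on the whole strip, and by Cauchy's estimate, $G'$ is bounded on $\R$. The last inequality holds for large $C$ because $|G|\leq1$ outside a compact interval.
\end{proof}

To state the bound on $R$, we set
\begin{equation}
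 \Delta(\theta,\eta):=1+\big|\sinh|\theta|-\sinh|\eta|\big|,\qquad
 N_f:=\sup_{p\in\R}\,(2+|p|)^4\,|\tilde f(\mu p)|<\infty .
\end{equation}

\begin{lemma}\label{lem:R}
For all $\theta,\eta\in\R$,
\begin{equation}\label{eq:Rbound}
 |R(\theta,\eta)|\leq 3CN_f\,\frac{\min(E_\theta,E_\eta)}{\Delta(\theta,\eta)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are symmetric in $\theta$ and $\eta$, so let $x:=|\theta|\geq y:=|\eta|$. We have
$\Delta-1=\int_y^x dz\,\cosh z=E_\theta-E_\eta+(e^{-y}-e^{-x})$, and therefore
\begin{equation}\label{eq:Delta}
 1+(x-y)E_\eta\leq\Delta,\qquad 1+E_\theta-E_\eta\leq\Delta\leq2+E_\theta-E_\eta .
\end{equation}
In particular $E_\theta\leq E_\eta\Delta$, since $E_\eta\geq1$. Passing to the nearest point of an interval does not increase distances, and $1-2v(z)$ is the point of $[-1,1]$ nearest to $G(2z)$. Thus \eqref{eq:G} gives
\[
 |v(x)-v(y)|\leq C(x-y),\qquad |1-2v(z)-G(2z)|\leq C/E_\eta\quad\text{for } z=x,y.
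\]

If $\theta\eta\geq0$, then $G(\theta-\eta)=G(x-y)$ and $\Gamma(\theta,\eta)=1-|v(x)-v(y)|$ (note that $v(0)=0$). Both numbers lie within $C(x-y)$ of $1$. If $\theta\eta<0$, then $G(\theta-\eta)=G(x+y)$, while $\Gamma(\theta,\eta)$ is the mean of $1-2v(x)$ and $1-2v(y)$. Each of these lies within $C(x-y)+C/E_\eta$ of $G(x+y)$. In either case, \eqref{eq:Delta} yields
\begin{equation}
 |G(\theta-\eta)-\Gamma(\theta,\eta)|\leq 2C\Delta/E_\eta .
\end{equation}
So the square bracket in \eqref{eq:R} has modulus at most $2CE_\theta\Delta+\frac14C\Delta^2\leq3CE_\eta\Delta^2$. Finally, $|\tilde f(\mu E_\theta-\mu E_\eta)|\leq N_f\Delta^{-4}$ by the last inequality in \eqref{eq:Delta}.
\end{proof}

It remains to apply Schur's test, which we write out.

\begin{proof}[Proof of Theorem~\ref{thm:qei}]
Bound the minimum in \eqref{eq:Rbound} by $E_\eta$, and substitute $p=\sinh|\eta|-\sinh|\theta|$ on each of the half-lines $\eta>0$ and $\eta<0$. This gives, for every $\theta$,
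\[
 \int d\eta\,|R(\theta,\eta)|\leq 6CN_f\int_{-\infty}^\infty\frac{dp}{(1+|p|)^2}=12\,CN_f .
\]
Since $|R|$ is symmetric, it follows that
\[
 |X_\varphi-Y_\varphi|\leq\int d\theta\,d\eta\;|R(\theta,\eta)|\,\frac{|\varphi(\theta)|^2+|\varphi(\eta)|^2}{2}\leq12\,CN_f\,\|\varphi\|^2 .
\]
As $Y_\varphi\geq0$ by Lemma~\ref{lem:pos}, the inequality \eqref{eq:qei} holds for any $c_f\geq 6\mu^2CN_f/\pi$.
\end{proof}

\section{The borderline case}\label{sec:borderline}

The proof above rests on the three estimates \eqref{eq:G}, which are weaker than \eqref{eq:hyp}. We now show that, given the first two, the third is exactly what a QEI requires. The test states are of the kind used in \cite[Prop.~4.2]{BC16}.

\begin{proposition}\label{prop:iff}
Assume that $F_P(\zeta)/\cosh\re\zeta$ is bounded on a strip around the real axis, and let $f\in\Sc(\R)$ be nonnegative, $f\not\equiv0$. Then \eqref{eq:qei} holds for some $c_f>0$ if and only if there is $C>0$ with
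\begin{equation}\label{eq:sharp}
 |F_P(2x)|\leq\cosh^2x+C\cosh x\qquad\text{for all }x\geq0 .
\end{equation}
\end{proposition}

\begin{proof}
As in Lemma~\ref{lem:G}, the assumption gives $|G|\leq L$ and $|G'|\leq L$ on $\R$ for some $L$. Condition \eqref{eq:sharp} is the third estimate in \eqref{eq:G}, so it is sufficient by Sec.~\ref{sec:qei}.

Conversely, assume \eqref{eq:qei}. Choose $\kappa\in(0,1]$ such that $\re\tilde f(\mu p)\geq\frac12\tilde f(0)>0$ for $|p|\leq3\kappa$. Given $x\geq0$, put $\delta:=\kappa/\cosh x$, and pick $\epsilon=\pm1$ with $\epsilon\,G(2x)=|G(2x)|$. Take $\chi\in\Dc(\R)$ supported in $(x,x+\delta)$ with $0\leq\chi\leq1$ and $\int\chi=\delta/2$. The function $\varphi(\theta):=\chi(\theta)-\epsilon\chi(-\theta)$ has $\|\varphi\|^2\leq\delta$, and by \eqref{eq:factor},
\[
 X_\varphi=2\int d\theta\,d\eta\;\chi(\theta)\chi(\eta)\,\frac{(E_\theta+E_\eta)^2}{4}\,
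 \big[G(\theta-\eta)-\epsilon\,G(\theta+\eta)\big]\,\re\tilde f(\mu E_\theta-\mu E_\eta).
\]
On the support of the integrand we have $E_\theta,E_\eta\geq\cosh x$ and $|E_\theta-E_\eta|\leq\delta\cosh(x+1)\leq3\kappa$, and the square bracket is at most $-D$, where $D:=|G(2x)|-1-3L\delta$. If $D>0$, it follows that
\[
 -\frac{2\pi}{\mu^2}\,c_f\,\delta\leq X_\varphi\leq-\frac14\kappa^2\tilde f(0)\,D .
\]
Whatever the sign of $D$, we conclude that $|G(2x)|-1$ is at most $\delta$ times a constant independent of $x$. This is \eqref{eq:sharp}.
\end{proof}

We apply this to the sinh-Gordon model with coupling $0<B<2$. Its minimal solution \cite{FMS93}, normalized as in \cite[Sec.~2]{BC16}, can be written for $|\im\zeta|<\pi$ as
\begin{equation}\label{eq:shg}
 \Fmin(\zeta+i\pi)=\exp\Big(2\int_{-\infty}^\infty dt\;w(t)\big(1-e^{it\zeta/\pi}\big)\Big),\qquad
 w(t)=\frac{\sinh\frac{tB}4\,\sinh\frac{t(2-B)}4\,\sinh\frac t2}{t\,\sinh^2t}.
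\end{equation}
The free field corresponds to $w=0$. Put $\Fmin^\infty:=\exp(2\int w)$, the limit of \eqref{eq:shg} at real infinity. For these models, \cite[Thm.~6.2]{BC16} decides whether a QEI holds for every $P$, except for $P(z)=1-\nu+\nu z$ with $|\nu|=1/(2\Fmin^\infty)$. We can now include these two values of $\nu$.

\begin{theorem}\label{thm:shg}
In the free or sinh-Gordon model, let $P(z)=1-\nu+\nu z$ with $\nu\in\R$, and let $f\in\Sc(\R)$ be nonnegative, $f\not\equiv0$. Then \eqref{eq:qei} holds for some $c_f>0$ if and only if $|\nu|\leq1/(2\Fmin^\infty)$.
\end{theorem}

\begin{proof}
On the strip $|\im t|\leq\frac\pi2$, the function $w$ is analytic and $O(e^{-|\re t|})$. In particular, \eqref{eq:shg} is bounded for $|\im\zeta|\leq\frac\pi2$, so Proposition~\ref{prop:iff} applies. Shifting the contour to $\im t=\frac\pi2$ shows that $\int dt\,w(t)e^{2itx/\pi}=O(e^{-x})$ for $x\geq0$. Hence
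\[
 F_P(2x)=(1+2\nu\sinh^2x)\,\Fmin^\infty\big(1+O(e^{-x})\big)=2\nu\Fmin^\infty\cosh^2x+O(\cosh x),
\]
and \eqref{eq:sharp} holds precisely when $2|\nu|\Fmin^\infty\leq1$.
\end{proof}

\section{Conclusions and outlook}\label{sec:conclusions}

We have derived the one-particle QEI from three real-variable bounds on $G(\theta)=F_P(\theta)/\cosh^2\frac\theta2$. In these terms the threshold $c=\frac12$ has a plain meaning. It is the condition $|G|\leq G(0)$, which every function of positive type satisfies, imposed only at large rapidities.

Two limitations should be noted. A remark following the proof in \cite{BC16} observes that, for $c<\frac12$, the remainder constructed there is even Hilbert--Schmidt. This is not part of the theorem, and for our remainder we claim only boundedness. Also, our constant $c_f$ is explicit in $C$ and $f$, but we have made no attempt to bring it close to the optimal values computed numerically in \cite{BC16,Man24}.

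It would be natural to try the same comparison kernel on the matrix-valued form factors of \cite{BCM24}. States of two or more particles involve singular integral kernels, and the pointwise estimate used here does not apply to them.

\end{document}
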